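\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\title[$G$-convergence and Dirichlet to Neumann maps]
{$G$-convergence and Dirichlet to Neumann maps: a short proof of norm convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Faraco, Kurylev and Ruiz proved that the Dirichlet to Neumann maps of
$G$-convergent conductivities converge in the operator norm, provided that the
conductivities are close enough near the boundary. We derive their theorem from
one integration by parts, used twice, and Rellich's theorem. We also show that,
for symmetric conductivities, the rate in their boundary condition can be dropped.
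\end{abstract}

\maketitle

\section{Introduction}

Let us first fix the meaning of the Dirichlet to Neumann map. Let
$\Omega\subset\R^d$ be a bounded domain, with no assumption on its boundary, and
for $K\ge1$, $\delta>0$ put
\[
\begin{aligned}
M_K&=\{\sigma\in L^\infty(\Omega,\R^{d\times d}):\
K^{-1}|\xi|^2\le\sigma\xi\cdot\xi\le K|\xi|^2\ \text{a.e., for all }\xi\in\R^d\},\\
\Omega_\delta&=\{x\in\Omega:\ d(x,\p\Omega)<\delta\}.
\end{aligned}
\]
The space $H^{1/2}(\p\Omega)$ is $H^1(\Omega)/H^1_0(\Omega)$ with the quotient
norm, $u|_{\p\Omega}$ is the class of $u$, and $H^{-1/2}(\p\Omega)$ is the dual
space. On a Lipschitz domain these are the usual trace spaces. We use real valued
functions; complex data are split into real and imaginary parts.

For $\sigma\in M_K$ and $\varphi\in H^{1/2}(\p\Omega)$, the Lax--Milgram lemma
gives exactly one $u\in H^1(\Omega)$ with
\begin{equation}\label{cond}
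\nabla\cdot(\sigma\nabla u)=0\ \text{ in }\Omega,\qquad u|_{\p\Omega}=\varphi,
\end{equation}
and $u$ depends boundedly on $\varphi$. The Dirichlet to Neumann map
$\Lambda_\sigma:H^{1/2}(\p\Omega)\to H^{-1/2}(\p\Omega)$ is defined by
\begin{equation}\label{DN}
\langle\Lambda_\sigma\varphi,\psi\rangle=\int_\Omega\sigma\nabla u\cdot\nabla h,
\qquad h\in H^1(\Omega),\quad h|_{\p\Omega}=\psi .
\end{equation}
The integral does not depend on the choice of $h$. Below, $\|\cdot\|$ without a
subscript is the operator norm from $H^{1/2}(\p\Omega)$ to $H^{-1/2}(\p\Omega)$.

Write $L_\sigma=-\nabla\cdot\sigma\nabla:H^1(\Omega)\to H^{-1}(\Omega)$, and let
$L_\sigma^{-1}$ be the inverse of its restriction to $H^1_0(\Omega)$. A sequence
$\sigma_n$ is said to $G$-converge to $\sigma$ if
\begin{equation}\label{G}
L_{\sigma_n}^{-1}f\wto L_\sigma^{-1}f\ \text{ weakly in }H^1_0(\Omega),
\quad\text{for every }f\in H^{-1}(\Omega).
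\end{equation}

Alessandrini and Cabib \cite{AC} used $G$-convergence to exhibit instability in
Calder\'on's problem of recovering $\sigma$ from $\Lambda_\sigma$. To do so they
proved that $\|\Lambda_{\sigma_n}-\Lambda_\sigma\|\to0$ in a situation where
$\sigma_n=\sigma$ near the boundary. With no hypothesis near the boundary this
conclusion is false \cite[Theorem 4.9]{FKR}, although convergence in other senses
survives; see Rondi \cite{R} and ter Elst, Gordon and Waurick \cite{EGW}. The
general result for the norm $\|\cdot\|$ is due to Faraco, Kurylev and Ruiz.

\begin{Theorem}[{\cite[Theorem 1.1]{FKR}}]\label{main}
Let $\sigma_n,\sigma\in M_K$. Suppose that $\sigma_n$ $G$-converges to $\sigma$
and that
\begin{equation}\label{layer}
\lim_{\delta\to0}\ \delta^{-1}\limsup_{n\to\infty}
\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)}=0 .
\end{equation}
Then $\|\Lambda_{\sigma_n}-\Lambda_\sigma\|\to0$ as $n\to\infty$.
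\end{Theorem}

The argument in \cite{FKR}, which is the only one known to us in this generality,
solves two auxiliary Dirichlet problems in a boundary layer and splits
$\Lambda_{\sigma_n}-\Lambda_\sigma$ into three operators. A Caccioppoli inequality
shows that one of them factors through a compact operator on a space of solutions.
Strong convergence is then upgraded to norm convergence by means of adjoints and
finite rank projections.

None of these steps is needed here. We let the boundary data vary with $n$ from
the outset, and we choose $h$ in \eqref{DN} to be a solution of the (transposed)
limit equation. With this choice the only term that is not obviously compact
cancels. The same cancellation proves first the convergence of the solutions and
then that of the Dirichlet to Neumann maps. From the theory of $G$-convergence we
use nothing but the definition \eqref{G}, and the matrices need not be symmetric.

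Two ingredients are borrowed. The cut-off at distance $\delta$ from the boundary,
with its error $\delta^{-1}\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)}$, comes
from \cite{FKR}. Testing an equation and a transposed equation against each other
with a cut-off, so that the products of gradients cancel, is the device behind
Tartar's method of oscillating test functions \cite{MT}.

If one is willing to quote two classical properties of $G$-convergence,
Theorem \ref{main} improves itself: in the symmetric case the factor $\delta^{-1}$
may be deleted from \eqref{layer}. More precisely, we have

\begin{Theorem}\label{norate}
Let $\sigma_n,\sigma\in M_K$ be symmetric, and suppose that $\sigma_n$
$G$-converges to $\sigma$. Then
\[
\limsup_{n\to\infty}\|\Lambda_{\sigma_n}-\Lambda_\sigma\|\le
K^2\lim_{\delta\to0}\ \limsup_{n\to\infty}
\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)} .
\]
\end{Theorem}

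Section 2 contains the whole proof of Theorem \ref{main}. Theorem \ref{norate} is
deduced from it in Section 3.

\section{Convergence in the operator norm}

We abbreviate $L_n=L_{\sigma_n}$, $L=L_\sigma$ and
\[
a_n(u,v)=\int_\Omega\sigma_n\nabla u\cdot\nabla v,\qquad
a(u,v)=\int_\Omega\sigma\nabla u\cdot\nabla v .
\]
The operators associated with the transposed matrices are $L_n^t$ and $L^t$; for
symmetric conductivities the superscript can be ignored. We use two standard
facts: weakly convergent sequences are bounded, and $H^1_0(\Omega)$ embeds
compactly in $L^2(\Omega)$ for every bounded open set $\Omega$ (Rellich's theorem).

\begin{Lemma}\label{key}
Assume \eqref{layer}. Let $q_n,h_n$ be bounded sequences in $H^1(\Omega)$, and let
$p_n\in q_n+H^1_0(\Omega)$. If
\[
L_np_n=Lq_n,\qquad L^th_n=0,\qquad p_n-q_n\wto0\ \text{ in }H^1_0(\Omega),
\]
then $a_n(p_n,h_n)-a(q_n,h_n)\to0$.
\end{Lemma}

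\begin{proof}
Put $w_n=p_n-q_n$ and fix $0<\delta<1$. Take a Lipschitz function
$\eta:\Omega\to[0,1]$ with $\eta=1$ on $\Omega_{\delta/2}$, $\eta=0$ outside
$\Omega_\delta$ and $|\nabla\eta|\le2/\delta$, for instance a piecewise linear
function of $d(x,\p\Omega)$. Since $1-\eta$ has compact support in $\Omega$, both
$(1-\eta)h_n$ and $\eta w_n$ belong to $H^1_0(\Omega)$. Testing $L_np_n=Lq_n$ with
the former, we find
\begin{equation}\label{split}
\begin{aligned}
a_n(p_n,h_n)-a(q_n,h_n)&=a_n(p_n,\eta h_n)-a(q_n,\eta h_n)\\
&=(a_n-a)(p_n,\eta h_n)+a(w_n,\eta h_n).
\end{aligned}
\end{equation}
The first term on the last line is an integral over $\Omega_\delta$, and $p_n$,
$h_n$ are bounded in $H^1(\Omega)$. Its absolute value is therefore at most
$C\delta^{-1}\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)}$, with $C$ independent
of $n$ and $\delta$.

For the second term, test $L^th_n=0$ with $\eta w_n$ to get $a(\eta w_n,h_n)=0$.
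When we subtract this, the terms $\eta\,\sigma\nabla w_n\cdot\nabla h_n$ cancel:
\begin{equation}\label{cancel}
a(w_n,\eta h_n)=\int_\Omega\sigma\nabla w_n\cdot(h_n\nabla\eta)
-\int_\Omega w_n\,\sigma\nabla\eta\cdot\nabla h_n .
\end{equation}
As $\nabla\eta$ is bounded and compactly supported in $\Omega$, Rellich's theorem
makes $h_n\nabla\eta$ precompact in $L^2$. (Apply it to $\zeta h_n$, where
$\zeta\in C_c^\infty(\Omega)$ equals $1$ on the support of $\nabla\eta$.) Since
$\sigma\nabla w_n\wto0$ in $L^2$, the first integral in \eqref{cancel} tends to
zero. So does the second, because $w_n\to0$ in $L^2$, again by Rellich's theorem.
Hence
\[
\limsup_{n\to\infty}|a_n(p_n,h_n)-a(q_n,h_n)|\le
C\delta^{-1}\limsup_{n\to\infty}\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)},
\]
and it remains to let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
It is enough to show that
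$\langle(\Lambda_{\sigma_n}-\Lambda_\sigma)\varphi_n,\psi_n\rangle\to0$ for any
two sequences $\varphi_n,\psi_n$ in the unit ball of $H^{1/2}(\p\Omega)$. Let
$u_n,v_n,h_n\in H^1(\Omega)$ solve
\[
L_nu_n=Lv_n=L^th_n=0,\qquad
u_n|_{\p\Omega}=v_n|_{\p\Omega}=\varphi_n,\qquad h_n|_{\p\Omega}=\psi_n .
\]
The sequences $v_n$ and $h_n$ are bounded in $H^1(\Omega)$.

We claim that $u_n-v_n\wto0$ in $H^1_0(\Omega)$. Given $f\in H^{-1}(\Omega)$, set
$z_n=(L_n^t)^{-1}f$ and $z=(L^t)^{-1}f$. For every $g\in H^{-1}(\Omega)$,
\eqref{G} gives
\[
\langle g,z_n\rangle=\langle f,L_n^{-1}g\rangle\to
\langle f,L^{-1}g\rangle=\langle g,z\rangle ,
\]
that is, $z_n\wto z$. Since $a_n(u_n,z_n)=0$ and $a(v_n,z)=0$,
\[
\langle f,v_n-u_n\rangle=a_n(v_n-u_n,z_n)=a_n(v_n,z_n)-a(v_n,z).
\]
The right-hand side tends to zero by Lemma \ref{key}, applied to the transposed
matrices and to the triple $(z_n,z,v_n)$ in place of $(p_n,q_n,h_n)$. This proves
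the claim.

Now Lemma \ref{key} applies to the triple $(u_n,v_n,h_n)$, and by \eqref{DN}
\[
\langle(\Lambda_{\sigma_n}-\Lambda_\sigma)\varphi_n,\psi_n\rangle
=a_n(u_n,h_n)-a(v_n,h_n)\to0 . \qedhere
\]
\end{proof}

\begin{Remark}
The constant $K$ played no role. The proof works whenever each of the matrices
$\sigma_n,\sigma$ is bounded and elliptic, with constants of its own.
\end{Remark}

\begin{Remark}
The boundedness of $\Omega$ is stated in \cite[Section 2]{FKR} and is implicit in
\cite[Theorem 1.1]{FKR}. It cannot be omitted. On the strip $\R\times(-2,2)$ take
$\sigma_n=(1+\chi_{B_n})I$, where $B_n$ is the unit disc centred at $(n,0)$. Then
$\sigma_n=I$ on $\Omega_1$, and $\sigma_n$ $G$-converges to $I$ because
$\|\nabla(L_{\sigma_n}^{-1}f-L_I^{-1}f)\|_{L^2(\Omega)}\le
\|\nabla L_I^{-1}f\|_{L^2(B_n)}$. However, $\|\Lambda_{\sigma_n}-\Lambda_I\|$ is
independent of $n$ by translation invariance. It is not zero: if $u,v$ solve
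\eqref{cond} for $\sigma_n$ and $I$ with $\varphi\ne0$, then
\[
\langle(\Lambda_{\sigma_n}-\Lambda_I)\varphi,\varphi\rangle
=\int_\Omega|\nabla(u-v)|^2+\int_{B_n}|\nabla u|^2>0,
\]
since a nonzero harmonic function in $H^1(\Omega)$ is not constant on a disc.
\end{Remark}

\section{A weaker condition near the boundary}

In this section all matrices are symmetric, and the norm of a matrix is its
operator norm. We quote the following facts from the theory of Spagnolo \cite{S};
see also \cite{MT} and \cite[Sections 1.2 and 1.3]{All}.
\begin{itemize}
\item \emph{Compactness.} Every sequence of symmetric elements of $M_K$ has a
subsequence which $G$-converges to a symmetric element of $M_K$.
\item \emph{Locality.} If two such sequences $G$-converge and coincide a.e.\ on an
open set $U\subset\Omega$, then their limits coincide a.e.\ on $U$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{norate}]
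Choose $\delta>0$ so that $\{x\in\Omega:d(x,\p\Omega)=\delta\}$ has measure zero;
this excludes at most countably many values. Define $\tau_n=\sigma$ on
$\Omega_\delta$ and $\tau_n=\sigma_n$ elsewhere. By locality, the $G$-limit of any
subsequence of $\tau_n$ equals $\sigma$ on $\Omega_\delta$ and on
$\{x\in\Omega: d(x,\p\Omega)>\delta\}$, hence almost everywhere. By compactness,
the whole sequence $\tau_n$ $G$-converges to $\sigma$. It trivially satisfies
\eqref{layer}, so Theorem \ref{main} gives
$\|\Lambda_{\tau_n}-\Lambda_\sigma\|\to0$.

Let $u$ solve \eqref{cond} for $\sigma_n$ with datum $\varphi$, and let $v$ solve
it for $\tau_n$ with datum $\psi$. From \eqref{DN} and the symmetry of
$\Lambda_{\tau_n}$ we obtain Alessandrini's identity \cite{A},
\[
\langle(\Lambda_{\sigma_n}-\Lambda_{\tau_n})\varphi,\psi\rangle
=\int_\Omega(\sigma_n-\tau_n)\nabla u\cdot\nabla v
=\int_{\Omega_\delta}(\sigma_n-\sigma)\nabla u\cdot\nabla v .
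\]
Solutions minimize the energy, so $\|\nabla u\|_{L^2}\le K\|\varphi\|_{H^{1/2}}$
and $\|\nabla v\|_{L^2}\le K\|\psi\|_{H^{1/2}}$. Consequently
\[
\|\Lambda_{\sigma_n}-\Lambda_\sigma\|\le
K^2\|\sigma_n-\sigma\|_{L^\infty(\Omega_\delta)}
+\|\Lambda_{\tau_n}-\Lambda_\sigma\| .
\]
Let $n\to\infty$, and then let $\delta\to0$ through the admissible values. The
limit in $\delta$ exists by monotonicity.
\end{proof}

\begin{Remark}
In particular, for symmetric $G$-convergent conductivities in $M_K$, norm
convergence holds as soon as
$|\sigma_n(x)-\sigma(x)|\le\omega(d(x,\p\Omega))$ with $\omega(t)\to0$ as $t\to0$,
however slowly. In the counterexample of \cite[Theorem 4.9]{FKR} the differences
$\sigma_n-\sigma$ keep a fixed size on rings which approach the boundary, so there
is no such $\omega$.
\end{Remark}

\end{document}
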